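# Infinitesimal Symplectic Reduction and the Classical Master Equation

Claude

*Autonomous unpublished manuscript*

## Introduction

The subject of this paper is the classical BV (Batalin–Vilkovisky) construction, understood as a reduction in derived symplectic geometry. Let $f$ be a function on a smooth affine variety $X$. Its derived critical locus $\mathbf{Crit}(f)$ is $(-1)$-shifted symplectic [PTVV]. Grataloup [Gr, §5.1.2] defines an *infinitesimal BV construction* in two steps:

1. Adjoin anti-ghost fields $b_i$ of degrees $\le -2$ to the functions on $\mathbf{Crit}(f)$. This gives an *almost derived critical locus* $S\to\mathbf{Crit}(f)$.
2. Find a $(-1)$-shifted symplectic infinitesimal quotient $Y$ of $S$, with a Lagrangian correspondence $Y\leftarrow S\to\mathbf{Crit}(f)$.

The second step makes sense for any map $g:S\to Z$ to an $n$-shifted symplectic derived scheme. We call its solutions *reductions*, and write $\mathrm{Red}(g)$ for the space they form.

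The main theorems of [Gr] on this problem are sufficient conditions for existence. A BV construction exists when $S$ is the zero locus of the moment map of suitable off-shell symmetries, or a finite Koszul–Tate resolution [Gr, §5.3]. For a general BV construction with perfect algebroid, the symplectic form is shown to be the canonical one plus a correction, and a BV charge is obtained when that correction vanishes [Gr, §5.2]. Existence and uniqueness for a given $S$ are left open, and a charge is not expected there in general.

We classify all reductions. It turns out that the correction can always be removed.

**Theorem A.** *Let $g:S\to Z$ be a map of affine derived schemes of almost finite presentation. Suppose that $Z$ is $n$-shifted symplectic, in Darboux form with Hamiltonian $W_Z$; for example, $Z=\mathbf{Crit}(f)$ and $W_Z=f$. Write $\mathcal O_S=(\mathcal O_Z[b_i],Q)$ and adjoin ghost fields $c^i$ conjugate to the $b_i$. Then $\mathrm{Red}(g)$ is weakly equivalent to the space of solutions of the classical master equation*
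$$\{W,W\}=0,\qquad W=W_Z+\sum_i\pm\, c^i\,Q(b_i)+O(c^2).$$
*In particular, every reduction is equivalent to one with the canonical strict symplectic form and with differential $\{W,-\}$. The charge $W$ is unique up to gauge equivalence.*

There is no perfectness or integrability assumption. We also prove, for any affine $Z$, that $\mathrm{Red}(g)$ does not depend on the presentation of $g$. For $n<0$ and over an algebraically closed field, Darboux forms exist étale locally [BBJ, Theorem 5.18]. Section 5 uses Theorem A to show that existence and uniqueness both fail for general almost derived critical loci.

When $S$ is the classical truncation, both hold, and they hold globally.

**Theorem B.** *Let $Z$ be a $(-1)$-shifted symplectic derived scheme or, over an algebraically closed field, derived Artin stack. Consider the $(-1)$-shifted symplectic quotients of the classical truncation $t_0Z$ by connective algebroids, with an identification of the two forms on $t_0Z$. The space of these quotients is contractible.*

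*For affine $Z$ they are exactly the reductions along $t_0Z\to Z$, and each is terminal among the connective quotients to which the form descends.*

For every shift $n\le-2$ the existence statement is false (Example 5.4).

The closest earlier results are the following.

- Felder and Kazhdan [FK] prove that the master equation on a Koszul–Tate resolution has a solution, unique up to stable equivalence. They show that the resulting $P_0$-algebra is unique up to contractible choice and, with Schlank, glue it over quasi-projective $X$. Their symplectic forms are strict from the outset. Theorem B compares their solution with all homotopy symplectic quotients, and needs neither a global function nor an ambient variety.
- Tomić [To1, To2] identifies shifted Lagrangian thickenings with shifted Poisson structures. For $Z$ a point, Theorem A is an affine algebraic version of this result; our contribution is the case of a nontrivial $Z$. The paper [To2] also sketches a coisotropic structure on the inclusion of the strict critical locus in the derived one.
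- Pym and Safronov [PS] classify symplectic algebroids of shifts $0,1,2$ over a smooth base. We use their model for forms and mapping spaces.

The Euler homotopy of Lemma 1.1.4 is used in [PS] and [Gr, §5.2.3]. Solving the master equation order by order is classical [HT], and comparing solution spaces through their linearizations follows [GM, Hi, Pr].

As in [Gr, §5.2], a quotient is represented by its Chevalley–Eilenberg algebra, whose filtration we retain. We do not classify reductions by non-infinitesimal groupoids. The obstruction groups we find are those of relative polyvector fields, which also govern coisotropic structures [MS], but we do not prove a comparison with the space defined there.

### Notations and Convention

- The field $k$ has characteristic $0$. Gradings are cohomological and algebras are graded commutative.
- $\Omega_m$ is the algebra of polynomial forms on $\Delta^m$, with differential $d_\Omega$.
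- $\Lambda\subset\Delta^m$ is the boundary or a horn, and $J\subset\Omega_m$ is the kernel of the surjective restriction to $\Lambda$. The complex $J$ is homotopy equivalent to $k[-m]$ for the boundary and to $0$ for a horn. The boundary of $\Delta^0$ is empty, and then $J=k$.
- A complex *lies in degrees $\ge a$* if its cohomology does, and similarly for $\le a$.

## 1. Infinitesimal Symplectic Reductions

We first describe quotients and their differential forms. We then define $\mathrm{Red}(g)$ and express the Lagrangian condition by a single linear map.

### 1.1. Quotients and Their de Rham Algebras

**Definition 1.1.1.** A *model* is a non-positively graded cdga $R$ such that $R^0$ is smooth and $R$ is, as a graded algebra, symmetric on a projective $R^0$-module of finite rank in each degree.

A dg $R$-module is of *finite type* if its underlying graded module is $R\otimes_{R^0}P$, with $P$ projective, bounded above, and of finite rank in each degree.

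Modules of finite type are cofibrant. Quasi-isomorphisms between them, or between their extensions of scalars, are therefore homotopy equivalences. The module $\mathbb L_R$ of Kähler differentials is of finite type and computes the cotangent complex.

**Definition 1.1.2.** For $M$ of finite type, put
$$E_p=\operatorname{Hom}_R(\operatorname{Sym}^p_RM,R),\qquad C=\prod_{p\ge0}E_p,\qquad I=\prod_{p\ge1}E_p.$$
We call $p$ the *weight*. The differentials of $R$ and $M$ induce a weight-preserving differential $Q_0$ on $C$.

A *quotient* of $R$ is such an algebra with a square-zero derivation $Q$ of degree $1$ for which $Q-Q_0$ raises the weight. It is *connective* if $M$ lies in degrees $\le-1$.

Thus $C$ is the Chevalley–Eilenberg algebra of an $L_\infty$-algebroid $M[-1]$, with higher anchors allowed. The projection $\pi:C\to R$ respects differentials. The inclusion $R\subset C$ need not.

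In a local basis of $M$, an element of $C$ is a formal series in the dual variables $c^i$, the *ghosts*, with coefficients in $R$. Likewise, $\mathrm{DR}(C)$ consists of series in the $c^i$ and $dc^i$ with coefficients in
$$\mathrm{DR}(R)=\prod_q\operatorname{Sym}^q_R(\mathbb L_R[-1]).$$
All ideals are closed, and all maps continuous, for coefficientwise convergence.

Only finitely many ghosts have degree below a given bound, and $R$ is bounded above. Hence derivations, and morphisms sending $I$ into $I'$, can be prescribed freely on the ghosts. Moreover $C$ is formally smooth as a graded algebra, since $R^0$ is smooth and the other generators span projective modules.

We write $F^q$ for the filtration by form degree, and $D=d+L_Q$ for the total differential. A *closed $2$-form of degree $n$* is a cocycle in $F^2\mathrm{DR}(C)$ of total degree $n+2$. We put
$$K=\ker\big(\pi:\mathrm{DR}(C)\to\mathrm{DR}(R)\big),\qquad \overline K=F^1K/F^2K.$$
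The power $K^p$ consists of the forms of weight $\ge p$.

To work *over $\Delta^m$* means to tensor all coefficients with $\Omega_m$. Maps are then $\Omega_m$-linear, forms are relative to $\Omega_m$, and $d_\Omega$ is included in $Q$ and $Q_0$. A subscript $J$ indicates coefficients in $J$.

**Construction 1.1.3.** Let $\varphi:C\to C'$ be a morphism of graded algebras, extended to forms, and let $\theta$ be a $\varphi$-derivation. The contraction $\iota_\theta$ is the $\varphi$-derivation on forms with $\iota_\theta a=0$ and $\iota_\theta da=\theta a$. Put
$$L_\theta=\iota_\theta d+(-1)^{|\theta|}d\iota_\theta,\qquad \delta\theta=Q'\theta-(-1)^{|\theta|}\theta Q.$$
Checking on $a$ and $da$ gives
$$D'\varphi-\varphi D=L_{Q'\varphi-\varphi Q}.\tag{1}$$

Fix $\omega\in F^2\mathrm{DR}(C)$ of total degree $n+2$, and set $h(\theta)=(-1)^{|\theta|}\iota_\theta\omega$. A *pair of degree $i$* consists of a $\varphi$-derivation $\theta:C\to I'$ of degree $i$ and a form $\alpha\in F^2K'$ of degree $n+1+i$. Define
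$$\partial(\theta,\alpha)=(\delta\theta,\ L_\theta\omega-D'\alpha),\qquad \Psi(\theta,\alpha)=h(\theta)-\alpha\in F^1K'.$$

Suppose that $\varphi$ respects differentials and $D\omega=0$. On generators one checks
$$D'\iota_\theta+(-1)^{|\theta|}\iota_\theta D=(-1)^{|\theta|}L_\theta+\iota_{\delta\theta}.$$
Hence $L_\theta\omega=D'h(\theta)+h(\delta\theta)$, which gives $\partial^2=0$ and $\Psi\partial=-D'\Psi$.

On the subcomplex $F^2K'$, the map $\Psi$ is minus the inclusion. So its cone is quasi-isomorphic to the cone of the map from derivations to $\overline K{}'$ induced by $h$.

**Lemma 1.1.4.** *For $p\ge1$, the complex $K^p/K^{p+1}$ is contractible, and $d:E_p\to F^1(K^p/K^{p+1})$ is a quasi-isomorphism of degree $1$. This also holds with coefficients in $J$.*

*Proof.* The differential is $D_0=d+L_{Q_0}$. The derivation $\nu$ that multiplies by the weight commutes with $Q_0$. Therefore $D_0\iota_\nu+\iota_\nu D_0=L_\nu=p$. The map $d$ represents the connecting map of $0\to F^1K\to K\to I\to0$ in weight $p$. ∎

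### 1.2. The Space of Reductions

**Definition 1.2.1.** A *presentation* is a map of models $B\to R$ with a closed $2$-form $\omega_B$ of degree $n$ on $B$, such that:

- as a graded algebra, $R=\operatorname{Sym}_B(B\otimes_{B^0}P)$, with $P$ projective, non-positively graded, and of finite rank in each degree;
- $\mathbb L_B$ is perfect, and $\omega_B$ induces a quasi-isomorphism $\operatorname{Der}(B,B)\to\mathbb L_B[n]$.

By perfectness, $\operatorname{Der}(B,V)\to V\otimes_B\mathbb L_B[n]$ is then a quasi-isomorphism for every module $V$.

Every map $g:S\to Z$ of almost finitely presented affine derived schemes, with $Z$ symplectic, has a presentation. It is obtained by adjoining generators degree by degree, and $B$ and $R$ may be taken free. We fix one.

**Definition 1.2.2.** A *reduction* is a quotient $C$ of $R$ with a closed $2$-form $\omega$ of degree $n$ such that $\pi\omega=\omega_B$ and the commutative square
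$$\begin{array}{ccc}\operatorname{Der}(R,R)&\longrightarrow&\operatorname{Der}(C,R)\\ \downarrow&&\downarrow{\scriptstyle\omega}\\ \operatorname{Der}(B,R)&\xrightarrow{\ \omega_B\ }&\mathbb L_R[n]\end{array}$$
is homotopy Cartesian.

In [Gr] one asks for a homotopy between $\pi\omega$ and $\omega_B$. This gives the same notion: $\pi$ is surjective on $F^2\mathrm{DR}$, so its fibres on spaces of closed forms are homotopy fibres.

The cokernel of the top arrow is $M$. Contraction with $\omega$ thus induces
$$\kappa(\omega):M\longrightarrow\mathbb L_{R/B}[n].$$
The same formula defines $\kappa(\alpha)$ whenever $\alpha\in F^2\mathrm{DR}(C)$ and $\pi\alpha\in\mathrm{DR}(B)$. The map $\kappa$ commutes with differentials up to sign.

More generally, for an $R$-module $V$, contraction with $\omega$ maps $\operatorname{Der}(C,V)$ to the one-forms of $C$ with coefficients in $V$. Filter the source by vanishing on $I$ and on $B$. Filter the target by the submodules generated by $dI$ and by $dI+dB$. The graded pieces of the contraction are
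$$\begin{aligned}
\operatorname{Hom}_R(\mathbb L_{R/B},V)&\to\operatorname{Hom}_R(M,V)[n],\\
\operatorname{Der}(B,V)&\to V\otimes_B\mathbb L_B[n],\\
V\otimes_RM&\to V\otimes_R\mathbb L_{R/B}[n].
\end{aligned}\tag{2}$$
They are induced by the transpose of $\kappa(\omega)$, by $\omega_B$, and by $\kappa(\omega)$.

**Lemma 1.2.3.** *The square is homotopy Cartesian if and only if $\kappa(\omega)$ is a quasi-isomorphism. In that case all the maps (2) are quasi-isomorphisms, and $\omega$ is non-degenerate.*

*Proof.* The map between the cones of the horizontal arrows is $\kappa(\omega)$. If it is a quasi-isomorphism, it is a homotopy equivalence, which gives the claim about (2). Taking $V=E_p$, with completed tensor products, and using completeness of $C$ gives non-degeneracy on $C$. ∎

**Definition 1.2.4.** A *morphism* $(C,\omega)\to(C',\omega')$ over $\Delta^m$ consists of a dg algebra map $\varphi:C\to C'$ over $\Delta^m$ inducing the identity of $R$, and a form $\eta\in F^2K'$ with
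$$\varphi\omega-\omega'=D'\eta.$$
Composition is $(\varphi',\eta')(\varphi,\eta)=(\varphi'\varphi,\varphi'\eta+\eta')$. The space $\mathrm{Red}(g)$ is the classifying space of this simplicial category.

Let $\varphi_1^\vee:M'\to M$ be the transpose of the map induced by $\varphi$ on $I/I^2$. Then $\kappa(\eta)$ is a homotopy between $\kappa(\omega)\varphi_1^\vee$ and $\kappa(\omega')$. So $\varphi_1^\vee$ is a homotopy equivalence, and $\varphi$ is a filtered quasi-isomorphism. Our morphisms are therefore equivalences in the sense of [Gr, §5.2.1].

## 2. The Linearized Equations

We will solve the equations for reductions and morphisms by successive approximation. Filtering by weight is too coarse, because the pairing in $\omega$ has a part of weight $0$ and a part of weight $1$. We introduce a filtration that puts them in the same order, and compute the resulting linear problems.

### 2.1. The Order Filtration

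**Definition 2.1.1.** Let $K_B\subset\mathrm{DR}(C)$ be the ideal generated by $K$ and $dB$. Put
$$G^j=\sum_{a+2b\ge j}K_B^{\,a}K^b.$$
In coordinates, the ghosts and their differentials have order $2$, the forms $dx$ with $x\in B$ have order $1$, and the remaining generators have order $0$.

Both $d$ and $L_Q$ preserve $G$. On functions, $G^j=I^{\lceil j/2\rceil}$. The filtration is complete, and $\kappa$ vanishes on $G^3$. We write $\operatorname{gr}$ for its graded pieces.

The homotopy $\iota_\nu$ preserves $G$. The proof of Lemma 1.1.4 therefore shows that
$$d:\operatorname{gr}^jI_J\longrightarrow\operatorname{gr}^jF^1K_J\quad\text{is a quasi-isomorphism of degree }1.\tag{3}$$

For the rest of this section, fix a *quasi-isomorphism of presentations* $\varphi_0$. By this we mean compatible quasi-isomorphisms $B\to B'$ and $R\to R'$ sending $\omega_B$ to $\omega_{B'}$. The main case is the identity. Any graded algebra map $\varphi:C\to C'$ lifting $\varphi_0$ preserves $G$.

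**Definition 2.1.2.** For $j\ge0$, let $\operatorname{Der}^j$ be the space of $\varphi$-derivations $\theta:C\to I'$ with
$$\theta(R)\subset G^j,\qquad\theta(B)\subset G^{j+1},\qquad\theta(I)\subset G^{j+2}.$$
A pair $(\theta,\alpha)$ has *order $\ge j$* if $\theta\in\operatorname{Der}^j$ and $\alpha\in G^{j+2}$.

For such $\theta$, the operators $\iota_\theta$ and $L_\theta$ raise $G$ by $j$. The space $\operatorname{Der}^1$ consists exactly of the derivations that raise the weight.

### 2.2. Errors and Their Correction

We work over $\Delta^m$.

**Definition 2.2.1.** A *candidate reduction* is $(Q,\omega)$, where $Q\in Q_0+\operatorname{Der}^1$ has degree $1$ and $\omega\in F^2\mathrm{DR}(C)$ has degree $n+2$. We require that $\pi\omega=\omega_B$, that $\omega$ be closed and constant along $\Delta^m$ modulo $G^3$, and that $\kappa(\omega)$ be a quasi-isomorphism. Its *error* is
$$e=(Q^2,D\omega).$$

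A *candidate morphism* between two candidates is a graded algebra map $\varphi$ lifting $\varphi_0$, with a form $\eta\in F^2K'$ of degree $n+1$. Its *error* is
$$\varepsilon=(Q'\varphi-\varphi Q,\ \varphi\omega-\omega'-D'\eta).$$

The pair $e$ has degree $2$ and order $\ge1$. The pair $\varepsilon$ has degree $1$ and order $\ge0$.

Let $P_j(\varphi)$ be the space of pairs of order $\ge j$ with coefficients in $J$, modulo those of order $\ge j+1$. On this quotient, $Q$, $Q'$ and $\varphi$ act through their weight-preserving parts, and only $\omega$ modulo $G^3$ matters.

If $\varepsilon$ has order $\ge1$, the weight-preserving part of $\varphi$ commutes with $Q_0$. Construction 1.1.3 then makes $P_j(\varphi)$ a complex. The space $P_0(\varphi)$ involves $\varphi$ only through $\varphi_0$, so it is always a complex.

For $j\ge1$, write $P_j(C)$ for the complex of the identity of $C$. There are chain maps
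$$\varphi_*:P_j(C)\to P_j(\varphi),\qquad(\theta,\alpha)\mapsto(\varphi\theta,\varphi\alpha),$$
$$\chi:P_j(C')\to P_j(\varphi),\qquad(\theta,\alpha)\mapsto(\theta\varphi,\ \alpha+(-1)^{|\theta|}L_\theta\eta).$$
For $\chi$, compatibility with $\partial$ follows from $[D',L_\theta]=L_{\delta\theta}$ and $\varphi\omega\equiv\omega'+D'\eta$ modulo $G^3$.

**Proposition 2.2.2.** *The complex $P_0(\varphi)$ is acyclic. If $\varepsilon$ has order $\ge1$, then for every $j\ge1$:*

1. *$\Psi:P_j(\varphi)\to\operatorname{gr}^{j+2}F^1K'_J$ is a quasi-isomorphism. Hence $P_j(\varphi)$ is acyclic for odd $j$, and*
$$H^i\big(P_{2p-2}(\varphi)\big)\cong H^{n+i}(E'_{p,J})\qquad(p\ge2).$$
2. *$\varphi_*$ and $\chi$ are quasi-isomorphisms.*

*Proof.* We study $h:\operatorname{gr}^j\operatorname{Der}\to\operatorname{gr}^{j+2}\overline K{}'_J$, omitting shifts. Put $V=R'\otimes J$ and $\Phi_p=\operatorname{Hom}_{R'}(\operatorname{Sym}^pM',-)$. The functor $\Phi_p$ preserves quasi-isomorphisms. Modulo $G^3$, the $2$-form part of $\omega$ consists of that of $\omega_B$, the terms $dc\,db$ given by $\kappa(\omega)$, and terms $c\,db\,db$. Here $b$ stands for the generators of $R$ over $B$.

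Let $j=2p-1$. The class of $\theta$ is its restriction to $B$ modulo $I'^{\,p+1}$, and only $\omega_B$ contributes to $h$. The map is
$$\Phi_p\operatorname{Der}(B,V)\longrightarrow\Phi_p(V\otimes_{B'}\mathbb L_{B'}).$$
It is a quasi-isomorphism by (2) and the hypothesis on $\varphi_0$.

Let $j=2p$ with $p\ge1$. Now $\omega_B$ does not contribute, and $h$ maps the first of the following exact sequences to the second:
$$0\to\Phi_{p+1}(V\otimes_RM)\to\operatorname{gr}^{2p}\operatorname{Der}\to\Phi_p\operatorname{Hom}_R(\mathbb L_{R/B},V)\to0,$$
$$0\to\Phi_{p+1}(V\otimes_{R'}\mathbb L_{R'/B'})\to\operatorname{gr}^{2p+2}\overline K{}'_J\to\Phi_p\operatorname{Hom}_{R'}(M',V)\to0.$$
The first quotient records $\theta|_R$. The second records the coefficients of the $dc'$.

The map on the left is induced by $\kappa(\omega)$, so it is a quasi-isomorphism. The map on the right is precomposition with $\kappa(\omega)\varphi_1^\vee$. As $\varepsilon$ has order $\ge1$, the map $\varphi_1^\vee$ is a chain map and $\varphi_0\kappa(\omega)\varphi_1^\vee$ is homotopic to $\kappa(\omega')$. Thus $\varphi_1^\vee$ is a homotopy equivalence over $R'\otimes\Omega_m$, and the map on the right is a quasi-isomorphism too. Together with Construction 1.1.3 and (3), this proves assertion 1.

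For $j=0$, the same sequences hold with $p=0$, except that the quotient in the first one is zero. So $\Psi$ identifies $P_0(\varphi)$, up to quasi-isomorphism, with the kernel of the surjection
$$\operatorname{gr}^2F^1K'_J\to\operatorname{Hom}_{R'}(M',V)=E'_{1,J}.$$
This surjection is left inverse to the quasi-isomorphism (3). Its kernel is therefore acyclic.

Under assertion 1, the map $\varphi_*$ corresponds to the map $E_{p,J}\to E'_{p,J}$ induced by $\varphi_0$ and $\operatorname{Sym}^p\varphi_1^\vee$. This is a quasi-isomorphism. Finally, $\chi$ is the identity on the subcomplex of forms. On the three kinds of pieces of $\operatorname{gr}\operatorname{Der}$ above, it is induced by $\varphi_1^\vee$ or by the maps that $\varphi_0$ induces on cotangent complexes. All of these are homotopy equivalences. ∎

**Lemma 2.2.3.** *Suppose that the errors $e,e',\varepsilon$ of a source, a target and a morphism have order $\ge j$ and coefficients in $J$. Modulo order $j+1$,*
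$$\partial e=0,\qquad\partial e'=0,\qquad\partial\varepsilon=\chi e'-\varphi_*e.\tag{4}$$
*Let $u\in P_j(C)$ and $u'\in P_j(C')$ have degree $1$, and let $v\in P_j(\varphi)$ have degree $0$; for $j=0$ take $u=u'=0$. The candidates can be modified, by terms of order $\ge j$ with coefficients in $J$, so that modulo order $j+1$ the errors become*
$$e+\partial u,\qquad e'+\partial u',\qquad\varepsilon+\partial v-\varphi_*u+\chi u'.\tag{5}$$

*Proof.* The identities (4) follow from (1), from $[Q,Q^2]=0$ and from $D^2=L_{Q^2}$.

For $u=(\theta,\alpha)$, replace $(Q,\omega)$ by $(Q+\theta,\omega-\alpha)$. Do likewise for $u'$. The terms linear in $u$ and $u'$ are those of (5), and the quadratic terms have order $\ge2j\ge j+1$.

For $v=(\theta,\alpha)$, replace $\eta$ by $\eta+\alpha$. Suppose first that $j\ge1$, and put $p=\lceil j/2\rceil$. Then $\theta$ raises the weight by $p$, so $\varphi+\theta$ is multiplicative up to terms raising the weight by $2p\ge p+1$. By formal smoothness, there is an algebra map $\tilde\varphi$ such that $\tilde\varphi-\varphi-\theta$ has coefficients in $J$ and raises the weight by $p+1$. On forms, $\tilde\varphi-\varphi-L_\theta$ then raises $G$ by $j+1$. Replacing $\varphi$ by $\tilde\varphi$ changes $\varepsilon$ by $\partial v$ modulo order $j+1$.

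For $j=0$, add $\theta$ to $\varphi$ on the ghosts and leave $\varphi|_R$ unchanged. Modulo $G^3$, the form $\omega$ is $\omega_B$ plus a form of weight one. So $\varepsilon$, modulo order $1$, is an affine function of $(\varphi_1^\vee,\eta)$ with linear part $\partial$. ∎

## 3. Strictification and BV Charge

We now single out reductions carried by one fixed graded algebra, and show that they account for all of $\mathrm{Red}(g)$.

### 3.1. Standard and Hamiltonian Reductions

**Construction 3.1.1.** Take $M=\mathbb L_{R/B}[n]$, and let $C$ be the associated graded algebra. The one-forms of weight one not involving the $dc^i$ make up $\operatorname{Hom}_R(M,\mathbb L_R)$. On them, $\lambda\mapsto\kappa(d\lambda)$ is, up to sign, the projection to $\operatorname{Hom}_R(M,\mathbb L_{R/B})$. Choose $\lambda$ with $\kappa(d\lambda)=\mathrm{id}$, and put
$$\omega_0=\omega_B+d\lambda.$$
If $R=B[b_i]$ is free, we take $\lambda=\sum\pm c^i\,db_i$. In general a connection on the generators provides $\lambda$.

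Since the identity is a chain map, $\kappa(dL_{Q_0}\lambda)=0$. Thus $L_{Q_0}\lambda$ lies in the ideal $I\,dB$, and
$$L_{Q_0}\lambda\in G^3.\tag{6}$$
It follows that every $(Q,\omega)$ of the appropriate degrees with
$$Q\in Q_0+\operatorname{Der}^1,\qquad\omega\in\omega_0+G^3\cap F^2K$$
is a candidate. We call these candidates *standard*. Those with zero error over $\Delta^m$ are the $m$-simplices of a simplicial set $\mathrm{Std}(g)$.

**Definition 3.1.2.** The presentation is in *Darboux form* if $\omega_B$ is a $2$-form with $d\omega_B=0$, contraction with $\omega_B$ is an isomorphism, and there is $W_B\in B$ with
$$dW_B=-\iota_{Q_B}\omega_B,\qquad Q_BW_B=0.$$

For $\mathbf{Crit}(f)$ this holds with $W_B=f$, for the appropriate sign of the canonical form.

**Construction 3.1.3.** Assume Darboux form. For $\omega_0$, the maps (2) are isomorphisms. By completeness, $h$ is a bijection from the derivations of $C$ to its one-forms. The proof of Proposition 2.2.2 shows likewise that $h$ identifies $\operatorname{Der}^j$ with the one-forms in $G^{j+2}$, for $j\ge1$.

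Define $X_U$ by $h(X_U)=dU$, and put $\{U,U'\}=X_UU'$. Cartan's formulas give
$$L_{X_U}\omega_0=0,\qquad[X_U,X_{U'}]=X_{\{U,U'\}}.$$
For $U\in I$ and $j\ge1$, we have $X_U\in\operatorname{Der}^j$ if and only if $U\in G^{j+2}$. For the forward implication, apply $\iota_\nu$ to $dU$.

Put $W_0=W_B-\iota_{Q_0}\lambda$. In the free case, $W_0=W_B+\sum\pm c^iQ(b_i)$. We have
$$h(Q_0)=dW_0-L_{Q_0}\lambda,$$
so $X_{W_0}-Q_0\in\operatorname{Der}^1$ by (6).

Over $\Delta^m$, each $W\in W_0+I^2$ of degree $n+1$ therefore gives a standard candidate $(d_\Omega+X_W,\omega_0)$. We call it *Hamiltonian*. Its error is
$$(X_{\mathcal F},0),\qquad\mathcal F=d_\Omega W+\tfrac12\{W,W\}.$$
Here $\mathcal F\in I$ because $Q_BW_B=0$. Then $\mathcal F\in I^2$ because $X_{\mathcal F}\in\operatorname{Der}^1$.

The solutions of $\mathcal F=0$ form a simplicial subset $\mathrm{CME}(g)\subset\mathrm{Std}(g)$. This is the *space of solutions of the classical master equation*.

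### 3.2. Lifting Solutions

By a reduction over $\Delta^m$ we mean a candidate with zero error. Morphisms cover the fixed quasi-isomorphism $\varphi_0$.

**Proposition 3.2.1.**

1. *Given a source and a target reduction over $\Delta^m$, every morphism between them over a horn extends to $\Delta^m$.*
2. *Given a target over $\Delta^m$, every standard source with a morphism to it over $\partial\Delta^m$ extends to $\Delta^m$. In Darboux form, the same holds for Hamiltonian sources.*
3. *Given a source over $\Delta^m$, every standard target with a morphism from it over $\partial\Delta^m$ extends to $\Delta^m$.*
4. *If $H^{n+2}(E_p)=0$ for all $p\ge2$, where $M=\mathbb L_{R/B}[n]$, then a standard reduction exists.*

*Proof.* Extend the unknown data to candidates over $\Delta^m$. For $\varphi$ this uses formal smoothness, and the other unknowns range over affine spaces. The errors vanish on $\Lambda$, so they have coefficients in $J$.

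It suffices to show that errors of order $\ge j$ can be improved to order $\ge j+1$ by Lemma 2.2.3. The corrections then converge, and they do not change the data over $\Lambda$. For $j=0$, the error $\varepsilon$ is a cocycle in the acyclic complex $P_0(\varphi)$, so it can be removed. Let $j\ge1$.

In case 1, $J$ is contractible. Hence $P_j(\varphi)$ is acyclic by Proposition 2.2.2, and the cocycle $\varepsilon$ can be removed.

In case 2, put $A_j=P_j(C)$ for standard sources. For Hamiltonian sources, put
$$A_j=\{(X_U,0):U\in\operatorname{gr}^{j+2}I_J\}\subset P_j(C).$$
This is a subcomplex containing $e$, and corrections from it keep the candidate Hamiltonian. Since $\Psi(X_U,0)=dU$, its inclusion is a quasi-isomorphism by (3) and Proposition 2.2.2.

In both situations, $\varphi_*:A_j\to P_j(\varphi)$ is a quasi-isomorphism. By (4), $(e,\varepsilon)$ is a cocycle of its cone. So there are $u\in A_j$ and $v$ with
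$$e+\partial u=0,\qquad\varepsilon+\partial v-\varphi_*u=0,$$
as required by (5).

Case 3 is the same argument with the quasi-isomorphism $\chi$.

In case 4, take $m=0$ and start from $(Q_0,\omega_0)$. The only error is $e$. Its class lies in $H^2(P_j(C))$, which vanishes by Proposition 2.2.2 and the hypothesis. ∎

### 3.3. The Classification

**Theorem 3.3.1.** *For every presentation, $\mathrm{Red}(g)\simeq\mathrm{Std}(g)$. In Darboux form, $\mathrm{Red}(g)\simeq\mathrm{CME}(g)$.*

*Proof.* Let $\mathcal M$ be $\mathrm{Std}(g)$ or $\mathrm{CME}(g)$. For a reduction $\mathbf C$, let $\mathrm{Str}(\mathbf C)$ be the simplicial set whose $m$-simplices are an element $x\in\mathcal M_m$ and a morphism $x\to\mathbf C$ over $\Delta^m$.

By part 2 of Proposition 3.2.1, $\mathrm{Str}(\mathbf C)$ is a contractible Kan complex. By part 1, the map $\mathrm{Str}(\mathbf C)\to\mathcal M$ is a Kan fibration. Its fibre at a vertex $x$ is $\operatorname{Map}(x,\mathbf C)$.

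Composition makes $\mathrm{Str}$ a simplicial functor, so we obtain maps
$$\mathcal M\longleftarrow\operatorname*{hocolim}_{\mathbf C}\mathrm{Str}(\mathbf C)\longrightarrow\operatorname*{hocolim}_{\mathbf C}\ast=\mathrm{Red}(g).$$
The right map is a weak equivalence, since each $\mathrm{Str}(\mathbf C)$ is contractible.

Homotopy colimits of spaces are stable under base change. Hence the homotopy fibre of the left map at $x$ is $\operatorname{hocolim}_{\mathbf C}\operatorname{Map}(x,\mathbf C)$. This is the homotopy colimit of a corepresentable functor, so it is contractible. ∎

Together with the following corollary, this proves Theorem A. A *gauge transformation* is an automorphism $\exp X_U$ with $U\in I^2$ of degree $n$.

**Corollary 3.3.2.** *In Darboux form, every reduction receives an equivalence from $(C,\{W,-\},\omega_0)$, for some $W\in W_0+I^2$ with $\{W,W\}=0$. Two such charges give equivalent reductions if and only if they differ by a gauge transformation.*

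*Proof.* The first claim says that $\mathrm{Str}(\mathbf C)$ is nonempty. The bijection $\pi_0\mathrm{CME}(g)\cong\pi_0\mathrm{Red}(g)$ sends a charge to its own reduction, as one sees from the vertex $(x,\mathrm{id})$ of $\mathrm{Str}(x)$.

An edge of $\mathrm{CME}(g)$ is $W(t)+dt\,U(t)$, where $W(t)$ is a family of solutions and $\partial_tW=\pm\{U,W\}$. Since $X_U$ raises the weight, this equation integrates weight by weight to a gauge transformation. Conversely, $\exp(tX_U)W$ defines an edge. ∎

**Proposition 3.3.3.** *The homotopy type of $\mathrm{Red}(g)$ does not depend on the presentation.*

*Proof.* Given a quasi-isomorphism of presentations, consider the simplicial set of triples consisting of a standard source, a standard target and a morphism. Its two projections are trivial fibrations, by parts 2 and 3 of Proposition 3.2.1. Now apply Theorem 3.3.1.

Replacing $\omega_B$ by $\omega_B+D\zeta$ gives an isomorphic simplicial category, through
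$$\omega\mapsto\omega+D\zeta,\qquad(\varphi,\eta)\mapsto(\varphi,\eta+\varphi\zeta-\zeta).$$
Any two presentations receive quasi-isomorphisms from a common cofibrant one, compatible with the forms up to such a change. ∎

## 4. The BV Construction on the Classical Truncation

In this section $n=-1$. We call a presentation *classical* if it presents $t_0Z\to Z$. Then $R$ has cohomology only in degree $0$. Also $\mathbb L_{R/B}$ lies in degrees $\le-2$, because $H^0(B)$ can be resolved by adjoining generators of degrees $\le-2$ to $B$. We do not assume Darboux form.

We prove a universal property for these reductions, and use it to glue them.

### 4.1. The Universal Property

Call a closed $2$-form on $C$ *symplectic* if the contraction whose graded pieces are (2) is a quasi-isomorphism for $V=R$. This condition does not involve $B$.

**Lemma 4.1.1.** *For a classical presentation, reductions exist. They are exactly the connective quotients with a symplectic form $\omega$ such that $\pi\omega=\omega_B$.*

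*Proof.* For $M=\mathbb L_{R/B}[-1]$, the module $\operatorname{Sym}^pM$ lies in degrees $\le-p$. So $E_p$ lies in degrees $\ge p$, and $H^1(E_p)=0$ for $p\ge2$. Existence follows from part 4 of Proposition 3.2.1. By Lemma 1.2.3, every reduction is connective and symplectic.

Conversely, let $(C,\omega)$ be connective and symplectic, and let $N$ be the cone of $\kappa(\omega)$. It lies in degrees $\le-1$. For $V=R$, the cones of the maps (2) are equivalent to $N^\vee$, $0$ and $N$. The total cone is acyclic, so $N[-1]\simeq N^\vee$. The left side lies in degrees $\le0$ and the right side in degrees $\ge1$. Hence $N\simeq0$. ∎

**Theorem 4.1.2.** *Let $(C,\omega)$ be a reduction for a classical presentation. Let $R'$ be a model with cohomology only in degree $0$, let $C'$ be a connective quotient of $R'$, and let $\omega'$ be any closed $2$-form of degree $-1$ on $C'$. Over $\Delta^m$, suppose given a dg map $\varphi_0:R\to R'\otimes\Omega_m$, smooth on $H^0$, and $\eta_0\in F^2\mathrm{DR}(R')$ with*
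$$\varphi_0\pi\omega-\pi\omega'=D\eta_0.$$
*Consider the lifts $(\varphi,\eta)$ of $(\varphi_0,\eta_0)$ with $\varphi:C\to C'$ a dg map and $\varphi\omega-\omega'=D'\eta$. Every such lift over $\partial\Delta^m$ extends to $\Delta^m$.*

*Proof.* Extend $\varphi$ and $\eta$ as graded lifts. The error $\varepsilon$ of Definition 2.2.1 has coefficients in $J$ and takes values in weight $\ge1$.

This time we induct on the weight in the target. Suppose that $\varepsilon$ takes values in weight $\ge p$. Put $V=R'\otimes J$ and $\Phi=\operatorname{Hom}_{R'}(\operatorname{Sym}^pM',-)$. Modulo weight $p+1$, the error is a cocycle of degree $1$ in the complex of pairs
$$P=\Phi\operatorname{Der}(C,V)\oplus F^2(K'^{\,p}/K'^{\,p+1})_J.$$
In this complex $\varphi$ acts through the dg map $\varphi_0\pi$, so Construction 1.1.3 applies.

As in Lemma 2.2.3, a correction $v$ of weight $p$ changes $\varepsilon$ by $\partial v$ modulo weight $p+1$, the quadratic terms having weight $\ge2p$. It therefore suffices to prove $H^1(P)=0$.

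The module $V$ lies in degrees $\ge0$. The functor $\Phi$ sends modules in degrees $\ge a$ to complexes in degrees $\ge a+p$. Since $n=-1$, the map $\Psi$ has degree $0$. By Lemma 1.1.4, its target has $H^1\cong H^0(\Phi V)=0$. It remains to see that the cone of $\Psi$ has no $H^0$.

This cone is equivalent to that of $h$, which factors as
$$\Phi\operatorname{Der}(C,V)\to\Phi(V\otimes_R\mathbb L_R)[-1]\to\Phi(V\otimes_{R'}\mathbb L_{R'})[-1]\to\overline K{}'_{p,J}.$$
The last term is the weight $p$ part of $\overline K{}'_J$. The three cones are as follows.

- By Lemma 1.2.3, the first is $\Phi\operatorname{Hom}_R(\mathbb L_{R/B},V)[1]$.
- The second is $\Phi(V\otimes\mathbb L_{\varphi_0})[-1]$, where $\mathbb L_{\varphi_0}$ is the relative cotangent complex and the tensor product is over $R'\otimes\Omega_m$. By smoothness, $\mathbb L_{\varphi_0}$ is equivalent to a finitely generated projective module in degree $0$.
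- The third is $\operatorname{Hom}_{R'}(\operatorname{Sym}^{p-1}M'\otimes M',V)[-1]$.

Each lies in degrees $\ge p+1$. Hence so does the cone of $h$, and $H^1(P)=0$. ∎

**Corollary 4.1.3.** *For a classical presentation, $\mathrm{Red}(g)$ is contractible. Every connective quotient of $S$ with a closed $2$-form restricting to $\omega_B$ maps to the reduction, compatibly with the forms, uniquely up to contractible choice.*

*Proof.* Take $\varphi_0=\mathrm{id}$ and $\eta_0=0$ in Theorem 4.1.2. This gives the second claim. It also shows that all mapping spaces between reductions are contractible, and reductions exist by Lemma 4.1.1. ∎

In particular, the construction of [FK] is the only infinitesimal BV construction on a Koszul–Tate resolution, whether or not that resolution is finite.

### 4.2. Gluing

Call a closed $2$-form $\sigma$ of degree $-1$ on a classical affine scheme $S$ *critical* if $(S,\sigma)\simeq(t_0Z,\omega_Z|_{t_0Z})$ for some affine $(-1)$-shifted symplectic $Z$.

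Let $\mathcal S$ be a classical Artin stack with a closed $2$-form $\sigma$ of degree $-1$. A *chart* is a smooth map $S\to\mathcal S$, with $S$ affine, such that $\sigma|_S$ is critical. Morphisms of charts are smooth maps over $\mathcal S$. We say that $\sigma$ is *locally critical* if the charts cover $\mathcal S$.

**Construction 4.2.1.** Let $\mathbf B$ be the following simplicial category. Its objects are the pairs $(R,\sigma)$ obtained from classical presentations with $B$ and $R$ free, where $\sigma$ is the image of $\omega_B$. Its morphisms over $\Delta^m$ are the pairs $(\varphi_0,\eta_0)$ of Theorem 4.1.2. Since $R$ is cofibrant, the coherent nerve $N\mathbf B$ models the opposite of the $\infty$-category of critical affine schemes and smooth maps.

Let $\mathbf R$ have as objects the connective symplectic quotients $(C,\omega)$ with $(R,\pi\omega)\in\mathbf B$. Its morphisms are the lifts $(\varphi,\eta)$.

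The charts of $(\mathcal S,\sigma)$ define a diagram in $N\mathbf B$. A *BV quotient* of $(\mathcal S,\sigma)$ is a lift of this diagram to $N\mathbf R$, that is, a homotopy coherent family of connective symplectic quotients of the charts.

**Theorem 4.2.2.** *If $\sigma$ is locally critical, the space of BV quotients of $(\mathcal S,\sigma)$ is contractible. The same holds if one uses any subcategory of the charts.*

*Proof.* By Lemma 4.1.1, the functor $\mathbf R\to\mathbf B$ is surjective on objects, and every object of $\mathbf R$ is a reduction. By Theorem 4.1.2, the functor is a trivial Kan fibration on mapping spaces. It is thus a trivial fibration of simplicial categories.

The coherent nerve is a right Quillen functor [Lu, Theorem 2.2.5.1]. So $N\mathbf R\to N\mathbf B$ is a trivial fibration, and every diagram has a contractible space of lifts. ∎

*Proof of Theorem B.* The affine assertions are Lemma 4.1.1 and Corollary 4.1.3. For the global one, we check that $\omega_Z|_{t_0Z}$ is locally critical. For a derived scheme, the affine opens are charts.

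For a derived Artin stack over an algebraically closed field, in the sense of [BBBJ], we use [BBBJ, Theorem 2.10]. It gives, around each point, a smooth map $U\to Z$ and a map $U\to V$ of affine derived schemes with the following properties: $V$ is $(-1)$-shifted symplectic, $t_0U\to t_0V$ is an isomorphism, and the two forms pulled back to $U$ are homotopic. Thus $t_0U\to t_0Z$ is a chart. ∎

**Remark 4.2.3.** The transition maps $Y'\to Y$ of a BV quotient are formally étale, as they should be for the completions of a single thickening of $\mathcal S$ along its charts. Indeed, on $S'$ the composite
$$\mathbb T_{Y'}\to\mathbb T_Y\simeq\mathbb L_Y[-1]\to\mathbb L_{Y'}[-1]$$
is an equivalence. So the cone of the first arrow is equivalent to the fibre of the last. By smoothness and connectivity, these lie in degrees $\le-1$ and $\ge2$ respectively, so both vanish.

## 5. Examples of BV Constructions

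We finish by locating the off-shell constructions inside the classification, and by showing the limits of existence and uniqueness.

**Example 5.1 (Off-shell symmetries).** Let $\mathcal L$ be a non-positively graded $L_\infty$-algebroid on $X$, free of finite rank in each degree, whose anchor annihilates $f$. Its Chevalley–Eilenberg differential defines a function $W_{\mathcal L}$ on the $(-1)$-shifted cotangent bundle, linear in the anti-fields and anti-ghost fields.

The equations $Q_{\mathcal L}^2=0$ and $Q_{\mathcal L}f=0$ say that $W=f+W_{\mathcal L}$ solves the master equation. Its part of weight at most one defines an almost derived critical locus. The resulting reduction is the Chevalley–Eilenberg model of the equivariant derived critical locus of [Gr, §5.3.3].

**Example 5.2 (Non-existence).** Let $X=\operatorname{Spec}A$, and let $\xi_1,\xi_2$ be vector fields annihilating $f$. Define $S$ by adjoining $b_1,b_2$ of degree $-2$ with $Qb_i=\xi_i$.

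The two ghosts are odd, so $I^2=R\,c^1c^2$ and $I^3=0$. Thus $W=W_0+c^1c^2r$ with
$$r\in R^{-2}=Ab_1\oplus Ab_2\oplus\textstyle\bigwedge^2T_A,$$
and
$$\tfrac12\{W,W\}=c^1c^2\big(\pm[\xi_1,\xi_2]\pm Qr\big).$$
By Theorem A, a BV construction on $S$ exists if and only if
$$[\xi_1,\xi_2]\in A\xi_1+A\xi_2+\iota_{df}\textstyle\bigwedge^2T_A.$$
This fails for $A=k[x,y,z,w]$, $f=w^2$, $\xi_1=\partial_x$ and $\xi_2=\partial_y+x\partial_z$, as one sees at the origin.

**Example 5.3 (Non-uniqueness).** Let $X$ be a point and $f=0$. Take $R=\operatorname{Sym}(V[2])$ with zero differential, where $V$ is a finite-dimensional vector space. A charge is a sum
$$W=\sum_{r\ge1}w_r,\qquad w_r\in\operatorname{Sym}^rV\otimes\textstyle\bigwedge^{2r}V^\vee.$$
Gauge parameters have components in $\operatorname{Sym}^rV\otimes\bigwedge^{2r-1}V^\vee$ with $r\ge2$, so gauge transformations fix $w_1$. The master equation makes $w_1$ a Lie bracket on $V$, and every bracket occurs. Distinct brackets therefore give inequivalent BV constructions on the same $S$.

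If $\dim V=4$, any nonzero $W=w_2$ is a solution fixed by all gauge transformations, since the relevant brackets have weight $>4$. It is not gauge equivalent to a charge linear in the anti-ghost fields. So Example 5.1 does not exhaust the BV constructions on this $S$.

**Example 5.4 (Other shifts).** Let $n\le-2$, and let $B=k[y,z]$ have zero differential, with $|y|=-1$, $|z|=n+1$ and $\omega_B=dy\,dz$. The classical truncation is a point, so $\operatorname{Der}(R,R)$ and $\mathbb L_R$ are acyclic.

If the square of Definition 1.2.2 were homotopy Cartesian, $\operatorname{Der}(B,R)$ would be acyclic too, which it is not. Hence there is no reduction along $t_0Z\to Z$, and $-1$ is the only negative shift for which such a reduction always exists.
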